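\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}

\title[Analytic continuation by a fixed point argument]{Analytic continuation from the $\mu$-ordinary locus by a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura variety, overconvergent modular forms, classicality, $\mu$-ordinary locus}

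\begin{document}

\begin{abstract}
We give a short proof of Bijakowski's classicality theorem for overconvergent modular forms on unitary Shimura varieties whose ordinary locus may be empty. The eigenform is first extended to the whole variety as a set-theoretic section, by Banach's fixed point theorem. The inequality which makes the Hecke operator a contraction then shows that this extension is analytic. The Hecke correspondences are never decomposed, and the linear and unitary cases are treated together.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An overconvergent modular form is defined on a small part of a Shimura variety, and a classicality theorem gives a condition on its Hecke eigenvalues under which it extends to the whole variety. For the modular curve, the small part is a strict neighborhood of the ordinary-multiplicative locus. A unitary Shimura variety may have no ordinary point. In \cite{Bi}, Bijakowski defined overconvergent forms in this situation by means of the $\mu$-ordinary locus, and proved a classicality theorem for them. Our purpose is to give a simpler proof of this theorem.

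Here is the setting. Let $F$ be a CM field, $F_0$ its maximal totally real subfield, and $p$ a prime unramified in $F$, which for the moment is inert in $F_0$. Consider a unitary Shimura variety with signatures $(a_\sigma,b_\sigma)$, where $a_\sigma+b_\sigma=n$, and with Iwahori level at $p$. A weight $\kappa$ consists of integers $\kappa_{\sigma,1}\geq\dots\geq\kappa_{\sigma,a_\sigma}$ and $\lambda_{\sigma,1}\geq\dots\geq\lambda_{\sigma,b_\sigma}$. Let $S$ be the set of those $a_\sigma$ which are different from $0$ and $n$. To each $i\in S$ is attached a Hecke operator $U_i$, whose normalization involves a constant $n_i$ recalled in section \ref{hecke}.

\begin{bigtheo}[Bijakowski; Theorem \ref{main}]
Let $f$ be an overconvergent modular form of weight $\kappa$ such that $U_if=\alpha_if$ for all $i\in S$. If
$$n_i+v(\alpha_i)<\min_{a_\sigma=i}\,(\kappa_{\sigma,a_\sigma}+\lambda_{\sigma,b_\sigma})$$
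for all $i\in S$, then $f$ is classical.
\end{bigtheo}

The model for this statement is Coleman's theorem \cite{Co}. The proof in \cite{Bi} follows the method of Buzzard \cite{Bu} and Kassaei \cite{Ka}, as developed by Pilloni \cite{Pi} and by Bijakowski, Pilloni and Stroh \cite{BPS}. One first extends $f$ to the region that $U_i$ eventually sends into the domain of $f$. For each $N$, the remaining region is then stratified so that $U_i^N$ splits into good and bad parts on every stratum. The good parts define truncated series, which are glued modulo a power of $p$ one stratum at a time, and one passes to the limit. Boxer and Pilloni \cite{BP} have since found another approach, based on the Hodge--Tate period map, cohomology with support and the spectral theory of compact operators. It is much more general, and it often gives better slope bounds, which we do not consider here.

We avoid the stratifications by allowing discontinuous sections. Let $T=\alpha_i^{-1}U_i$, and let $\delta$ be the difference between the largest possible degree of the $i$-th subgroup of the Iwahori flag and its actual degree. The Hecke correspondence does not increase $\delta$. Where $\delta$ is positive and does not drop, the slope condition says that the terms of $T$ have norm less than $1$. By compactness, if $B$ is large, then $T$ is a contraction for the norm
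$$\|s\|=\sup_x\,p^{-B\delta(x)}|s(x)|$$
on the set-theoretic sections $s$ which agree with $f$ on $\{\delta\leq\varepsilon\}$. It thus has a fixed point. The local distance from this fixed point to the analytic sections is contracted by the same inequality, so it is zero, and this forces the fixed point to be analytic. This is Theorem \ref{extension}, which we apply once for each $i\in S$.

The slope condition is now needed only at the points where $\delta$ does not drop. There the relevant partial degrees are integers, so the approximate estimates of \cite[\S3.2]{Bi} are no longer needed. Finally, a Hecke isogeny in the unitary case is a succession of at most two isogenies of the linear type, and one computation covers both cases.

Several ideas are taken from earlier work. The iterates converging to our fixed point are essentially Kassaei's partial sums. The monotonicity of the degree, and its integrality when it is stationary, are used in \cite{Pi,BPS,Bi}, and the order in which we apply the operators is that of \cite{Bi}. The weighted norm is the usual adapted norm of hyperbolic dynamics, and our estimate of the distance to analytic sections plays the role of the slope bounds for cohomology with support in \cite{BP}. Proposition \ref{gluing} is a form of Kassaei's gluing lemma; it follows from a theorem of Bartenwerfer \cite{Ba}, and was proved for normal spaces by Xie \cite{Xi}. We prove all that we need from these sources. Apart from textbook facts, we quote only the basic properties of Fargues' degree (Proposition \ref{degree}) and Koecher's principle (Proposition \ref{koecher}).

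Section 1 introduces the varieties and the degree functions, and section 2 the modular forms and the Hecke operators. The theorem is proved in section 3, whose first two subsections do not depend on the rest of the text. Section 4 removes the assumption that $p$ is inert in $F_0$.

\section{Unitary Shimura varieties}

\subsection{The moduli space}

Let $F_0$ be a totally real field, $F$ a CM extension of $F_0$, and $p$ a prime unramified in $F$. Let $K$ be a sufficiently large finite extension of $\mathbb{Q}_p$. We normalize valuations by $v(p)=1$ and $|\cdot|=p^{-v}$, and we write $x^+=\max(x,0)$. The letter $\CC$ denotes a complete algebraically closed valued extension of $K$.

Fix a PEL datum given by a hermitian space of dimension $n$ over $F$, with a lattice self-dual at $p$ and a level $N\geq3$ prime to $p$. Let $X$ be the associated quasi-projective $O_K$-scheme \cite[\S5]{Ko}. It classifies abelian schemes $A$ with an action of $O_F$, a prime to $p$ polarization $\lambda$ and a level structure, and its generic fiber is smooth. As in \cite{Bi}, we exclude the case where $F_0=\mathbb{Q}$ and the signature is $(1,1)$.

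The conormal sheaf of $A$ is a direct sum $\omega_A=\bigoplus_\tau\omega_{A,\tau}$ over the embeddings $\tau:F\to K$. The rank $a_\tau$ of $\omega_{A,\tau}$ is prescribed by the signature, and $a_\tau+a_{\bar\tau}=n$. Until section \ref{several}, we assume that $F_0$ has a single prime $\pi$ above $p$. We define a $p$-divisible group $G$, and a set $\Sigma$ containing one embedding from each pair $\{\tau,\bar\tau\}$, as follows.
\begin{itemize}
\item Case L (linear): $\pi=\pi^+\pi^-$ splits in $F$. Then $G=A[(\pi^+)^\infty]$, and $\Sigma$ consists of the embeddings inducing $\pi^+$.
\item Case U (unitary): $\pi$ is inert in $F$. Then $G=A[\pi^\infty]$, and $\Sigma$ is chosen so that $a_\sigma\leq a_{\bar\sigma}$ for $\sigma\in\Sigma$.
\end{itemize}
Let $O$ be the completion of $O_F$ which acts on $G$, and $\Theta$ the set of its embeddings in $K$. Thus $\Theta=\Sigma$ in case L and $\Theta=\Sigma\sqcup\bar\Sigma$ in case U. We put $b_\sigma=a_{\bar\sigma}$ and
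$$S=\{a_\sigma:\sigma\in\Sigma\}\cap[1,n-1].$$

The scheme $X_{Iw}$ classifies points of $X$ together with a complete flag $0=H_0\subset H_1\subset\dots\subset H_n=G[p]$ of finite flat $O$-stable subgroups, where $H_{n-j}=H_j^\perp$ in case U. Let $X_{Iw,rig}$ be the generic fiber of its $p$-adic completion. It is a smooth, separated and quasi-compact rigid space.

We always regard a separated quasi-compact rigid space as a compact Hausdorff Berkovich space \cite[\S1.6]{Be}. Points, open sets and continuity refer to this topological space, and $\cH(x)$ is the completed residue field at $x$. Smoothness, affinoids and vector bundles keep their meaning from rigid geometry.

\subsection{Degrees and defects}

Let $H$ be a finite flat commutative group scheme of $p$-power order over $O_\CC$, with an action of $O_F$. Its partial degrees are $\deg_\tau H=v(\mathrm{Fitt}_0\,\omega_{H,\tau})\geq 0$, and its degree is $\deg H=\sum_\tau\deg_\tau H$. If the action extends to $O$, we denote by $\ell(H)$ the length of the $O$-module $H(\CC)$. Finite flat subgroups are identified with their groups of $\CC$-points by schematic closure; sums, intersections and complements are understood in this sense.

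\begin{prop}[Fargues, Raynaud]\label{degree}
\begin{enumerate}
\item Each $\deg_\tau$ is additive in short exact sequences.
\item If $O$ acts on $H$, then $\deg_\tau H+\deg_\tau H^D=\ell(H)$ for all $\tau\in\Theta$.
\item If a morphism $H\to H'$ is bijective on $\CC$-points, then $\deg H\leq\deg H'$, and equality holds only if it is an isomorphism.
\end{enumerate}
\end{prop}

For (1) and (3), see \cite[\S3]{Fa}; the exact sequence of conormal modules which gives additivity is $O_F$-linear. By (1), it suffices to check (2) when $\ell(H)=1$, and it can then be read off Raynaud's equations for $H$ and $H^D$ \cite[\S1]{Ra}.

Let $A$ be an $O_\CC$-point of $X$, and $H$ an $O_F$-stable subgroup of $A[\pi^e]$. Its orthogonal $H^\perp$ in $A[\pi^e]$ is the dual of $A[\pi^e]/H$, with the conjugate action. Since $G[p^e]$ has length $en$ and partial degrees $ea_\tau$, we get
\begin{equation}\label{duality}
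\deg_{\bar\tau}H^\perp=\deg_\tau H+e(n-a_\tau)-\ell(H\cap G)\qquad(\tau\in\Theta).
\end{equation}

\begin{defi}
A \emph{flagged group} is a $p$-divisible group $G$ over $O_\CC$ with an action of $O$, such that $\omega_{G,\tau}$ has rank $a_\tau$ for $\tau\in\Theta$, together with $O$-stable subgroups $H_0\subset\dots\subset H_n=G[p]$ such that $\ell(H_j)=j$. Its \emph{defects} are
$$\delta_{j,\tau}=\min(j,a_\tau)-\deg_\tau H_j,\qquad\delta_j=\sum_{\tau\in\Theta}\delta_{j,\tau}.$$
\end{defi}

No polarization is required here. A point $x$ of $X_{Iw,rig}$ gives a flagged group over any $\CC\supset\cH(x)$, hence numbers $\delta_j(x)$. In case U, formula \eqref{duality} gives $\delta_{n-j,\bar\tau}(x)=\delta_{j,\tau}(x)$, so that
\begin{equation}\label{symmetry}
\delta_{n-j}(x)=\delta_j(x).
\end{equation}
The degree of $H_j$ is the valuation of the determinant of $\omega_{A/H_j}\to\omega_A$, which is invertible on $X_{Iw,rig}$. Therefore $\delta_j$ is continuous, and $\{\delta_j\leq\varepsilon\}$ is a quasi-compact rigid subspace for rational $\varepsilon$.

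\begin{lemm}\label{unimodal}
For any flagged group, $\delta_0=\delta_n=0$, and $0\leq\delta_{j,\tau}\leq\delta_{a_\tau}$ for all $j$ and $\tau$.
\end{lemm}

\begin{proof}
The sequence $(\deg_\tau H_j)_j$ goes from $0$ to $a_\tau$ with increments in $[0,1]$. The sequence $(\min(j,a_\tau))_j$ has increments $1$ until $j=a_\tau$, and $0$ afterwards. So $(\delta_{j,\tau})_j$ increases from $0$ to $\delta_{a_\tau,\tau}$ and then decreases to $0$. In particular all defects are nonnegative, and $\delta_{j,\tau}\leq\delta_{a_\tau,\tau}\leq\delta_{a_\tau}$.
\end{proof}

\begin{defi}
Let $(G,H_\bullet)$ be a flagged group, and $L$ an $O$-stable complement of $H_i$ in $G[p]$. The \emph{step of type $i$} with kernel $L$ replaces $(G,H_\bullet)$ by the flagged group $G'=G/L$, with
$$H'_j=(H_j+L)/L\quad(j\leq i),\qquad H'_j=p^{-1}(H_j\cap L)/L\quad(j\geq i).$$
\end{defi}

\begin{lemm}\label{step}
The defects $\delta'$ of $(G',H'_\bullet)$ have the following properties.
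\begin{enumerate}
\item $\delta'_j\leq\delta_j$ for all $j$.
\item $\deg_\tau L=(a_\tau-i)^++\delta'_{i,\tau}$ for all $\tau\in\Theta$.
\item If $\delta'_i=\delta_i$, then all the $\delta'_{i,\tau}$ are integers.
\end{enumerate}
\end{lemm}

\begin{proof}
For $j\leq i$, the map $H_j\to H'_j$ is bijective on $\CC$-points. For $j\geq i$, so is the map $G'[p]/H'_j\to G[p]/H_j$ induced by multiplication by $p$, because $H_j+L=G[p]$. As $\deg G'[p]=\deg G[p]$, we get $\deg H'_j\geq\deg H_j$ in both cases. This is (1), and (2) follows from $H'_i=G[p]/L$.

If $\delta'_i=\delta_i$, then $H_i\to G[p]/L$ is an isomorphism, so $H'_i$ is a direct factor of $G[p]$. Then $\omega_{H'_i,\tau}$ is a direct factor of $(O_\CC/p)^{a_\tau}$. It is therefore free over the local ring $O_\CC/p$, and $\deg_\tau H'_i$ is its rank.
\end{proof}

\section{Modular forms and Hecke operators}

\subsection{Classical and overconvergent forms}

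A weight is a dominant character
$$\kappa=\big((\kappa_{\sigma,1}\geq\dots\geq\kappa_{\sigma,a_\sigma}),(\lambda_{\sigma,1}\geq\dots\geq\lambda_{\sigma,b_\sigma})\big)_{\sigma\in\Sigma}$$
of the diagonal torus of $M=\prod_{\sigma}GL_{a_\sigma}\times GL_{b_\sigma}$. We write $\kappa_\sigma=\kappa_{\sigma,a_\sigma}$ and $\lambda_\sigma=\lambda_{\sigma,b_\sigma}$, with the value $0$ if the list is empty. The vector bundle $\omega^\kappa$ is obtained by twisting the induced representation of $M_{/O_K}$ of highest weight $\kappa$ by the torsor of bases of the $\omega_{A,\sigma}$ and $\omega_{A,\bar\sigma}$. A classical modular form is an element of $H^0(X_{Iw}\times K,\omega^\kappa)$.

\begin{prop}[Koecher's principle]\label{koecher}
Every element of $H^0(X_{Iw,rig},\omega^\kappa)$ is a classical modular form.
\end{prop}

This standard fact does not involve Hecke operators. Lan constructs a toroidal compactification, proper over $O_K$, to which $\omega^\kappa$ extends, and shows that over any $O_K$-algebra the sections of $\omega^\kappa$ extend uniquely across the boundary \cite[Theorem 8.7]{La}. His integral model is defined by normalization, which does not change the rigid space. One applies this over each $O_K/p^m$, passes to the limit and uses formal GAGA; see also \cite[\S5.2]{BPS}. This is the only place where we need to exclude signature $(1,1)$ over $\mathbb{Q}$.

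The $\mu$-ordinary-multiplicative locus is, by definition, the locus in $X_{Iw,rig}$ where $\delta_i=0$ for all $i\in S$. By compactness, the subspaces
$$\cV(\varepsilon)=\{x\in X_{Iw,rig}:\delta_i(x)\leq\varepsilon\text{ for all }i\in S\},\qquad\varepsilon\in\mathbb{Q}_{>0},$$
are cofinal among its strict neighborhoods.

\begin{defi}
An overconvergent modular form of weight $\kappa$ is an element of $\varinjlim_{\varepsilon\to0}H^0(\cV(\varepsilon),\omega^\kappa)$.
\end{defi}

A vector bundle $\cE$ on a quasi-compact space will be called \emph{normed} if each fiber $\cE(x)$ has a norm, and if the space is covered by finitely many affinoids over which $\cE$ has a basis that is orthonormal in every fiber. The integral structure makes $\omega^\kappa$ a normed bundle, and the pullback of a normed bundle is normed. If $\phi$ is a morphism of normed bundles, its operator norm $|\phi(x)|$ is a continuous function of $x$, since in such bases it is the largest absolute value of a matrix entry.

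\subsection{Hecke operators}\label{hecke}

We recall the operators of \cite[\S2.3]{Bi}. Let $i\in S$. Put $J_i=\{i\}$ in case L and $J_i=\{i,n-i\}$ in case U, and let $e\in\{1,2\}$ be the cardinality of $J_i$. Let $p_1:C_i\to X_{Iw,rig}$ be the finite \'etale cover classifying the following $O_F$-stable subgroups $L\subset A[\pi^e]$.
\begin{itemize}
\item In case L, $L=L_0\oplus L_0^\perp$, where $L_0$ is a complement of $H_i$ in $G[p]$.
\item In case U with $i=n/2$, $L$ is a totally isotropic complement of $H_i$ in $G[p]$.
\item In case U with $i<n/2$, $L$ is totally isotropic in $G[p^2]$, and $G[p]=H_i\oplus L[p]=H_{n-i}\oplus pL$.
\end{itemize}
In all cases $L=L^\perp$ and $\ell(L\cap G)=\sum_{j\in J_i}(n-j)$. Let $\psi:A\to A/L$ be the projection. The morphism $p_2:C_i\to X_{Iw,rig}$ is given by $A/L$, with the prime to $p$ polarization $\lambda'$ such that $\psi^*\lambda'=p^e\lambda$, the induced level structure, and the flag
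$$H'_j=\psi(H_j)\quad(j\leq i),\qquad H'_j=\psi\big(p^{-1}(H_j\cap L)\big)\quad(j>i).$$
The inverse image is taken in $G$. In case U these formulas are used for $j\leq n/2$, and the flag is completed by orthogonality.

The isogeny $\psi$ induces a morphism $\psi_\kappa:p_2^*\omega^\kappa\to p_1^*\omega^\kappa$. A subspace $\cV$ is \emph{stable} under $C_i$ if $p_2(p_1^{-1}(\cV))\subset\cV$.

\begin{defi}
If $\cV$ is stable under $C_i$, the Hecke operator on $H^0(\cV,\omega^\kappa)$ is
$$U_i=p^{-n_i-w_i}\,\Tr_{p_1}\circ\,\psi_\kappa\circ p_2^*,\qquad w_i=\sum_{\sigma\in\Sigma}\sum_{j\in J_i}\big((a_\sigma-j)^+\kappa_\sigma+(j-a_\sigma)^+\lambda_\sigma\big).$$
In the three cases above, $n_i$ is respectively
$$\sum_{\sigma\in\Sigma}\min(i,a_\sigma)\min(n-i,b_\sigma),\qquad\frac n2\sum_{\sigma\in\Sigma}a_\sigma,\qquad n\sum_{\sigma\in\Sigma}\min(i,a_\sigma).$$
\end{defi}

\begin{rema}
The integer $n_i+w_i$ is the one called $N_i$ in \cite{Bi}, so $U_i$ is the operator $U_{\pi,i}$ of that paper. For instance, in the third case the coefficients of $\kappa_\sigma$ and $\lambda_\sigma$ in $w_i$ are $(a_\sigma-i)^+$ and $\max(b_\sigma-a_\sigma,b_\sigma-i)$. The value of $n_i$ plays no role in the proof.
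\end{rema}

\begin{lemm}\label{commute}
If $\cV$ is stable under $C_i$ and $C_k$, then $U_i$ and $U_k$ commute on $H^0(\cV,\omega^\kappa)$.
\end{lemm}

\begin{proof}
This is the usual computation in the Iwahori--Hecke algebra. Take a basis of the Tate module of $G$ adapted to the flag, in which the hermitian form is antidiagonal in case U. Let $\cI=\cI^+\cI^0\cI^-$ be the Iwahori subgroup of the linear or unitary group, written as the product of its upper unipotent, diagonal and lower unipotent parts. Then $C_i$ is the correspondence of the double coset $\cI t_i\cI$, where $t_i=\prod_{j\in J_i}\mathrm{diag}(1_j,p^{-1}1_{n-j})$. We have $t_i\cI^+t_i^{-1}\subset\cI^+$ and $t_i^{-1}\cI^-t_i\subset\cI^-$. Hence $\cI t_i\cI t_k\cI=\cI t_it_k\cI$, and there is no multiplicity because the degrees $[\cI^+:t\cI^+t^{-1}]$ are multiplicative. Both composite correspondences, with their isogenies, are thus the one attached to $t_it_k=t_kt_i$.
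\end{proof}

The next lemma reduces the unitary case to the linear one.

\begin{lemm}\label{twosteps}
Let $c$ be a $\CC$-point of $C_i$. The flagged group of $p_2(c)$ is obtained from that of $p_1(c)$ by a step of type $i$, followed by a step of type $n-i$ if $e=2$. The composite isogeny has kernel $L\cap G$.
\end{lemm}

\begin{proof}
In case L this is the definition, so assume we are in case U. Perform the step of type $i$ with kernel $L[p]$. If $e=2$, the group $L/L[p]$ is killed by $p$ and has length $i$. Since $pL\cap H_{n-i}=0$, it meets trivially the term $p^{-1}(H_{n-i}\cap L)/L[p]$ of index $n-i$ of the new flag. It is thus the kernel of a step of type $n-i$, which we perform.

We obtain a flag $H''_\bullet$ in $G/L$, with $H''_j=H'_j$ for $j\leq n/2$. For these $j$, we have by construction $H''_j\subset\psi(p^{-r}H_j)$ and $H''_{n-j}\subset\psi(p^{r-e}H_{n-j})$, where $r=0$ if $j\leq i$ and $r=1$ otherwise. Since $\psi^*\lambda'=p^e\lambda$ and $H_j$ is orthogonal to $H_{n-j}$, the groups $H''_j$ and $H''_{n-j}$ are orthogonal. Therefore $H''_\bullet=H'_\bullet$.
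\end{proof}

We can now state the only estimate that we need.

\begin{prop}\label{estimate}
Let $c$ be a point of $C_i$, and put $x=p_1(c)$, $y=p_2(c)$. Then $\delta_j(y)\leq\delta_j(x)$ for all $j$. Moreover, there are real numbers $(l_\sigma)_{\sigma\in\Sigma}$ such that:
\begin{enumerate}
\item $0\leq l_\sigma\leq2\delta_{a_\sigma}(x)$;
\item $|\psi_\kappa(c)|\leq p^{-w_i-\sum_\sigma l_\sigma(\kappa_\sigma+\lambda_\sigma)}$;
\item if $\delta_i(y)=\delta_i(x)>0$, the $l_\sigma$ are integers and are not all zero.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{twosteps} and \ref{step}(1). For $j\in J_i$, let $z_j$ be the flagged group produced by the step of type $j$, and put
$$l_\tau=\sum_{j\in J_i}\delta_{j,\tau}(z_j)\qquad(\tau\in\Theta).$$
By Lemma \ref{unimodal}, $0\leq\delta_{j,\tau}(z_j)\leq\delta_{a_\tau}(z_j)\leq\delta_{a_\tau}(x)$, which gives (1). Lemma \ref{step}(2), and then \eqref{duality} applied to $L=L^\perp$, give for all $\tau\in\Theta$
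\begin{equation}\label{degL}
\deg_\tau L=\sum_{j\in J_i}(a_\tau-j)^++l_\tau,\qquad\deg_{\bar\tau}L=\sum_{j\in J_i}(j-a_\tau)^++l_\tau.
\end{equation}

Choose $O_\CC$-bases in which all the maps $\omega_{A/L,\tau}\to\omega_{A,\tau}$ are diagonal. Their entries are integral, and their determinants have valuations $\deg_\tau L$. The representation defining $\omega^\kappa$ is the direct sum of its weight spaces over $O_K$. Each of its weights has coordinates at least $\kappa_\sigma$ in the factor $GL_{a_\sigma}$, and at least $\lambda_\sigma$ in the factor $GL_{b_\sigma}$. Thus $\psi_\kappa(c)$ is diagonal, with entries of valuation at least
$$\sum_{\sigma\in\Sigma}(\kappa_\sigma\deg_\sigma L+\lambda_\sigma\deg_{\bar\sigma}L)=w_i+\sum_{\sigma\in\Sigma}l_\sigma(\kappa_\sigma+\lambda_\sigma).$$
This proves (2).

Suppose that $\delta_i(y)=\delta_i(x)>0$. Using \eqref{symmetry} in case U, we have $\delta_j(y)=\delta_j(x)$ for all $j\in J_i$, so no step changes these defects. By Lemma \ref{step}(3), the $l_\tau$ are integers. Their sum is at least $\delta_i(z_i)>0$. In case U, the set $J_i$ is invariant under $j\mapsto n-j$, so \eqref{degL} shows that $l_{\bar\tau}=l_\tau$. In both cases, therefore, $l_\sigma\neq0$ for some $\sigma\in\Sigma$.
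\end{proof}

In particular $\cV(\varepsilon)$ is stable under all the $C_i$, and the $U_i$ act on overconvergent forms.

\section{Classicality}

In the next two subsections, $Y$ is any smooth, separated and quasi-compact rigid space over $K$, and $\cE$ is a normed vector bundle on $Y$.

\subsection{Pointwise sections}

\begin{defi}
A \emph{pointwise section} of $\cE$ is a family $s=(s(x))_{x\in Y}$, with $s(x)\in\cE(x)$ and $\sup_x|s(x)|<\infty$. Its \emph{distance to analytic sections} at $x$ is
$$\Delta_s(x)=\inf_{W,g}\ \sup_{y\in W}|s(y)-g(y)|,$$
where $W$ runs over the open neighborhoods of $x$, and $g$ over $H^0(W,\cE)$.
\end{defi}

The pointwise sections form a Banach space for the supremum norm. It contains $H^0(Y,\cE)$, since $Y$ is reduced. Taking $g=0$, we see that $\Delta_s$ is bounded. Pointwise sections can be pulled back, and mapped by morphisms of bundles. If $q:Y'\to Y$ is finite \'etale, the fiber of $q_*\cO_{Y'}$ at $x$ is $\prod_{q(c)=x}\cH(c)$. The trace of analytic sections of $q^*\cE$ thus extends to pointwise sections, by the formula
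$$(\Tr_qs)(x)=\sum_{q(c)=x}\Tr_{\cH(c)/\cH(x)}s(c).$$
Clearly $|(\Tr_qs)(x)|\leq\max_{q(c)=x}|s(c)|$. The function $\Delta_s$ obeys the same inequalities as $|s|$.

\begin{lemm}\label{distance}
Let $q:Y'\to Y$ be a morphism of spaces as above.
\begin{enumerate}
\item If $\phi:q^*\cE\to\cE'$ is a morphism of normed bundles and $s$ is a pointwise section of $\cE$, then $\Delta_{\phi(q^*s)}(c)\leq|\phi(c)|\,\Delta_s(q(c))$.
\item If $q$ is finite \'etale and $s$ is a pointwise section of $q^*\cE$, then $\Delta_{\Tr_qs}(x)\leq\max_{q(c)=x}\Delta_s(c)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), if $g$ approximates $s$ near $q(c)$, use $\phi(q^*g)$ near $c$ and the continuity of $|\phi|$. For (2), let $\gamma>\max_c\Delta_s(c)$. Choose disjoint open neighborhoods $W_c$ of the points $c$ above $x$, and analytic sections $g_c$ with $|s-g_c|\leq\gamma$ on $W_c$. Since $q$ is a closed map, $x$ has an open neighborhood $W$ with $q^{-1}(W)\subset\coprod_cW_c$. The $g_c$ define an analytic section $g$ on $q^{-1}(W)$, and $|\Tr_qs-\Tr_qg|\leq\gamma$ on $W$.
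\end{proof}

The following result is known \cite{Ba,Ka,Xi}, and we include a direct proof. The reduction to the polydisc is in the spirit of \cite{Xi}, and the construction of the finite \'etale map is a variant of Achinger's \cite{Ac}.

\begin{prop}\label{gluing}
If $\Delta_s=0$, then $s$ is analytic.
\end{prop}

\begin{proof}
\emph{Reduction to the polydisc.} Passing to a finite affinoid cover, we may assume that $Y$ is affinoid, that $\cE=\cO_Y$, and that $\Omega^1_Y$ has a basis $dz_1,\dots,dz_r$ with $\sup|z_k|<1$. Let $(y_1,\dots,y_r):Y\to\BB^r$ be a Noether normalization, where $\BB^r$ is the closed unit polydisc, and put $q=(y_k^{p^m}+z_k)_k$. This map has the same reduction as the finite map $(y_k^{p^m})_k$. It is therefore finite, because a morphism of affinoids is finite if and only if its reduction is \cite[6.3.5, Theorem 1]{BGR}. Its Jacobian matrix with respect to the $z_k$ tends to the identity as $m\to\infty$, so $q$ is finite \'etale for large $m$.

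The trace form of $q$ is then perfect. Hence there are finitely many $\beta_k,\beta'_k\in\cO(Y)$ such that $s=\sum_k\beta'_k\,q^*\Tr_q(\beta_ks)$: this identity holds on the algebra $\cO(Y)$, and so on each of its fibers over $\BB^r$. By Lemma \ref{distance}, the functions $\Tr_q(\beta_ks)$ satisfy the hypothesis of the proposition. We may thus assume that $Y=\BB^r$, with $r\geq1$.

\emph{Restriction to a disc.} Fix $\CC$ and $x_1,\dots,x_{r-1}\in O_\CC$, and let $D$ be the disc $\{(x_1,\dots,x_{r-1},z):z\in O_\CC\}$. We claim that the function $D\to\CC$ induced by $s$ is analytic. Let $\gamma>0$. By compactness, $D$ is a finite union of connected affinoids $D_k$ carrying analytic functions $g_k$ with $|s-g_k|\leq\gamma$. Recall that a connected affinoid is the complement in $\mathbb{P}^1$ of finitely many disjoint open discs, its holes. By the Mittag-Leffler decomposition, an analytic function of norm at most $\gamma$ on it is a sum of functions of norm at most $\gamma$, each analytic outside a single hole \cite[\S\S2.1--2.2]{FvdP}.

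Suppose that $D_1$ meets $D_2$. Then $D_1\cup D_2$ and $D_1\cap D_2$ are connected affinoids, and each hole of $D_1\cap D_2$ is a hole of $D_1$ or of $D_2$. So $g_1-g_2=g'_1-g'_2$, with $g'_k$ analytic and of norm at most $\gamma$ on $D_k$. The functions $g_k-g'_k$ glue to an analytic function within $\gamma$ of $s$ on $D_1\cup D_2$. As $D$ is connected, we can merge the $D_k$ until only one is left. Letting $\gamma$ tend to $0$ proves the claim.

\emph{The polydisc.} Let $\gamma>0$. The compact sets $\{|h|=1\}$, where $h\in\cO(\BB^r)$ has Gauss norm $1$, are stable under finite intersections, and their intersection is the Gauss point. Any neighborhood of this point thus contains one of them. Functions on $\{|h|=1\}$ are uniform limits of fractions $P/h^m$. So, replacing $h$ by a power, we find $P,h\in\cO(\BB^r)$ such that
$$|s-P/h|\leq\gamma\quad\text{on }\{|h|=1\}.$$
After an automorphism of $\BB^r$ and Weierstrass preparation \cite[\S5.2]{BGR}, we may assume that $h$ is a monic polynomial in the last variable, of norm $1$. Write $P=Qh+R$, where $R$ is a polynomial in that variable of degree less than that of $h$.

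On a disc $D$ as above, $\Phi=s-Q$ is analytic. We have $|h\Phi-R|\leq\gamma$ where $|h|=1$, that is, outside finitely many residue classes. So $h\Phi-R$ has Gauss norm at most $\gamma$. Its quotient in the Weierstrass division by $h$ is $\Phi$, and this division does not increase norms. Hence $|s-Q|\leq\gamma$ on $D$. Every point $x\in\BB^r$ comes from a point of such a disc, with $\CC\supset\cH(x)$. Thus $|s-Q|\leq\gamma$ everywhere, and $s$ is a uniform limit of elements of $\cO(\BB^r)$.
\end{proof}

\subsection{Analytic continuation}

Let $p_1,p_2:C\to Y$ be two morphisms with $p_1$ finite \'etale, let $\phi:p_2^*\cE\to p_1^*\cE$ be a morphism, and put $T=\Tr_{p_1}\circ\,\phi\circ p_2^*$. Let $\delta:Y\to\mathbb{R}$ be continuous, and let $\varepsilon$ be such that $V=\{\delta\leq\varepsilon\}$ is a finite union of affinoid subdomains.

\begin{theo}\label{extension}
Assume that, for every $c\in C$:
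\begin{itemize}
\item[(a)] $\delta(p_2(c))\leq\delta(p_1(c))$;
\item[(b)] if $\delta(p_2(c))=\delta(p_1(c))\geq\varepsilon$, then $|\phi(c)|<1$.
\end{itemize}
Then every $f\in H^0(V,\cE)$ fixed by $T$ extends uniquely to an element of $H^0(Y,\cE)$ fixed by $T$.
\end{theo}

\begin{proof}
On the compact set $Z=\{c\in C:\delta(p_2(c))\geq\varepsilon\}$, consider the continuous functions
$$\rho_B(c)=|\phi(c)|\,p^{-B(\delta(p_1(c))-\delta(p_2(c)))}.$$
The open sets $\{\rho_B<1\}$ increase with $B$ by (a), and they cover $Z$ by (b). So we can fix $B$ and $\rho\in(0,1)$ with $\rho_B\leq\rho$ on $Z$. For a bounded function $u:Y\to\mathbb{R}_{\geq0}$, put
$$\|u\|=\sup_{x\in Y}p^{-B\delta(x)}u(x),\qquad(T^\sharp u)(x)=\max_{p_1(c)=x}|\phi(c)|\,u(p_2(c)).$$
If $u$ vanishes on $\{\delta<\varepsilon\}$, only the points of $Z$ contribute to $T^\sharp u$, and therefore
\begin{equation}\label{contraction}
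\|T^\sharp u\|\leq\rho\|u\|.
\end{equation}
We use this inequality twice.

The pointwise sections equal to $f$ on $V$ form a nonempty complete metric space for the distance $\|\,|s-s'|\,\|$, since $\delta$ is bounded. The operator $T$ preserves this space, by (a) and because $Tf=f$. As $|Ts-Ts'|\leq T^\sharp|s-s'|$, it is a contraction by \eqref{contraction}. So it has a unique fixed point $s$.

The function $\Delta_s$ vanishes on the open set $\{\delta<\varepsilon\}$, where $s=f$. By Lemma \ref{distance}, we have $\Delta_s=\Delta_{Ts}\leq T^\sharp\Delta_s$. Then \eqref{contraction} gives $\|\Delta_s\|\leq\rho\|\Delta_s\|$, so $\Delta_s=0$. By Proposition \ref{gluing}, $s$ is analytic.
\end{proof}

\subsection{The classicality theorem}

We return to the Shimura variety. For $i\in S$, put
$$m_i=\min\{\kappa_\sigma+\lambda_\sigma:\sigma\in\Sigma,\ a_\sigma=i\}.$$

\begin{theo}\label{main}
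Let $f$ be an overconvergent modular form of weight $\kappa$. If $U_if=\alpha_if$ and $n_i+v(\alpha_i)<m_i$ for all $i\in S$, then $f$ is classical.
\end{theo}

\begin{proof}
Put $h_i=n_i+v(\alpha_i)$ and $T_i=\alpha_i^{-1}U_i$. This is the operator attached to $\phi_i=\alpha_i^{-1}p^{-n_i-w_i}\psi_\kappa$, and Proposition \ref{estimate}(2) reads
\begin{equation}\label{norm}
|\phi_i(c)|\leq p^{\,h_i-\sum_\sigma l_\sigma(\kappa_\sigma+\lambda_\sigma)}.
\end{equation}
Choose $\varepsilon<1/2$ such that $f$ is defined on $\cV(\varepsilon)$ and fixed there by all the $T_i$.

Above $\cV(\varepsilon)$ we have $0\leq l_\sigma\leq2\varepsilon$ for all $\sigma$, by Proposition \ref{estimate}(1). If some $h_i$ is negative, \eqref{norm} shows that $T_i$ has norm less than $1$ on $H^0(\cV(\varepsilon),\omega^\kappa)$ for small $\varepsilon$, and then $f=0$. We may therefore assume that $m_i>h_i\geq0$ for all $i$.

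Write $S=\{i_1,\dots,i_\nu\}$ with $m_{i_1}\geq\dots\geq m_{i_\nu}$, and define
$$\cV_r=\{x\in X_{Iw,rig}:\delta_{i_k}(x)\leq\varepsilon\text{ for all }k>r\}.$$
These subspaces increase from $\cV_0=\cV(\varepsilon)$ to $\cV_\nu=X_{Iw,rig}$, and they are stable under all the $C_i$. We show by induction on $r$ that $f$ extends to a section on $\cV_r$ fixed by all the $T_i$.

Suppose this is known for $r-1$, and let $i=i_r$. We apply Theorem \ref{extension} to $T_i$, with $Y=\cV_r$, $\delta=\delta_i$ and $V=\cV_{r-1}$. Condition (a) is part of Proposition \ref{estimate}. Let $c$ be as in (b), and $x=p_1(c)$. The $l_\sigma$ are then nonnegative integers, not all zero. If $l_\sigma\neq0$, then $\delta_{a_\sigma}(x)\geq1/2>\varepsilon$. Since $x\in\cV_r$ and $\delta_0=\delta_n=0$, this forces $a_\sigma\in\{i_1,\dots,i_r\}$, and so $\kappa_\sigma+\lambda_\sigma\geq m_i$. Hence
$$\sum_\sigma l_\sigma(\kappa_\sigma+\lambda_\sigma)\geq m_i>h_i,$$
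and (b) follows from \eqref{norm}.

We obtain an extension $\tilde f$ to $\cV_r$, fixed by $T_i$. For $k\in S$, the section $T_k\tilde f$ also extends $f$, and it is fixed by $T_i$ by Lemma \ref{commute}. By uniqueness $T_k\tilde f=\tilde f$, which completes the induction. Thus $f$ extends to $X_{Iw,rig}$, and it is classical by Proposition \ref{koecher}.
\end{proof}

\section{Several primes above $p$}\label{several}

We now assume only that $p$ is unramified in $F$. Each prime $\pi$ of $F_0$ above $p$ is in case L or U, and has its own group $G_\pi$, sets $\Sigma_\pi$ and $S_\pi$, defects $\delta_{\pi,j}$ and constants $n_{\pi,i}$. The space $X_{Iw}$ classifies a flag in each $G_\pi[p]$. Let $S$ be the set of pairs $(\pi,i)$ with $i\in S_\pi$. Overconvergent forms are defined as before, with $\cV(\varepsilon)$ the locus where $\delta_{\pi,i}\leq\varepsilon$ for all $(\pi,i)\in S$.

We use the operators $U_{\pi,i}$ of \cite[\S4]{Bi}. They are defined as in section \ref{hecke}, except that the polarization of $A/L$ is deduced from $\xi_\pi^e\lambda$. Here $\xi_\pi\in O_{F_0}$ is a fixed totally positive element, which is a uniformizer at $\pi$ and a unit at the other primes above $p$. The flags at these other primes are transported by the isogeny.

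\begin{theo}
Let $f$ be an overconvergent modular form of weight $\kappa$. If $U_{\pi,i}f=\alpha_{\pi,i}f$ and
$$n_{\pi,i}+v(\alpha_{\pi,i})<\min\{\kappa_\sigma+\lambda_\sigma:\sigma\in\Sigma_\pi,\ a_\sigma=i\}$$
for all $(\pi,i)\in S$, then $f$ is classical.
\end{theo}

\begin{proof}
On $A[\pi^\infty]$, the elements $\xi_\pi$ and $p$ differ by a unit, which does not affect the orthogonality of $O_F$-stable subgroups. For $\pi'\neq\pi$, the isogeny defining $U_{\pi,i}$ is an isomorphism on $A[\pi'^\infty]$ and respects the flag. So it does not change the $\delta_{\pi',j}$, and Proposition \ref{estimate} holds with $l_\sigma=0$ for $\sigma\notin\Sigma_\pi$.

Operators at the same prime commute as in Lemma \ref{commute}. Operators at different primes commute because both composites are given by the quotients $A/(L\oplus L')$, where $L$ and $L'$ are chosen independently. The proof of Theorem \ref{main} now applies without change to the set $S$ of pairs, with $\delta_{a_\sigma}$ read as $\delta_{\pi,a_\sigma}$ for $\sigma\in\Sigma_\pi$.
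\end{proof}

\end{document}
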